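\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\nor}{\vartriangleleft}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\oG}{\overline G}

\begin{document}
\title{On the Orbits of Coprime Linear Groups\\
and the Number of Characters in a Block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $p$ be a prime and let $\mu(p)$ be the least value of $a+b$, where $a,b$
are positive integers with $ab=p-1$. Let a $p'$-group $G$ act on a non-zero
finite vector space of characteristic $p$. We show that, for every cocycle of
$G$, the stabilizers of a set of orbit representatives have at least $\mu(p)$
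irreducible projective characters altogether. Together with the recently
announced proof of Alperin's weight conjecture, this shows that the least
number of irreducible characters in a $p$-block of positive defect is exactly
$\mu(p)$. In particular, it gives the conjecture $k(B)\geq 2\sqrt{p-1}$ of
L.~H\'ethelyi and B.~K\"ulshammer. For $p$-solvable groups the weight
conjecture is not needed.
\end{abstract}

\section{Introduction}
The number $k(B)$ of ordinary irreducible characters is the first invariant of
a $p$-block $B$ of a finite group. It equals $1$ exactly when $B$ has defect
zero. If the defect is one, then by a theorem of R.~Brauer $k(B)=a+(p-1)/a$ for
some divisor $a$ of $p-1$, and the Frobenius groups $C_p\rtimes C_a$ show that
every divisor occurs. So the minimum for blocks of defect one is
\[
\mu(p)=\min\{a+b\;|\;a,b\in\mathbb N,\ ab=p-1\}\ \geq\ 2\sqrt{p-1}.
\]
We are concerned with the question whether a block of larger defect can have
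fewer characters.

In 2000, L.~H\'ethelyi and B.~K\"ulshammer \cite{hk} showed that a solvable
group whose order is divisible by $p$ has at least $2\sqrt{p-1}$ conjugacy
classes, and they conjectured that $k(B)\geq 2\sqrt{p-1}$ for every $p$-block
of positive defect (see also \cite{ckms}). The statement on groups was extended
to all finite groups by T.~M.~Keller \cite{keller} for large $p$ and by
A.~Mar\'oti \cite{maroti} for all $p$. G.~Malle and A.~Mar\'oti \cite{mm} proved
it for the characters of $p'$-degree. Later B.~\c{C}{\i}narc{\i} and
T.~M.~Keller \cite{ck} conjectured that $\mu(p)$ is the correct bound for the
class number, and verified this for solvable groups and for large $p$. Less is
known about blocks. N.~N.~Hung and A.~A.~Schaeffer Fry \cite{hsf} settled the
case of principal blocks. For $p\leq7$ the conjecture follows, under the
Alperin--McKay conjecture, from the description of blocks with at most four
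characters \cite{brandt,knst,mrs}. To our knowledge it has been open even for
solvable groups.

The results on groups rest on orbits of coprime linear groups. Such a group $G$
always has a large orbit. Indeed, Z.~Halasi and K.~Podoski found a base of size
two, first for solvable groups \cite{hp} (see also \cite{dolfi,vdovin}), then in
general \cite{hp2}. Here one needs the complementary fact that $G$ cannot have
both few orbits and few characters. In the case of blocks a cocycle appears,
and this fact becomes false: $C_{p-1}\times C_{p-1}$ has four orbits on
$\FF p^2$, and for a suitable cocycle it has a single irreducible projective
character. Thus the stabilizers of non-zero vectors must also be taken into
account.

For a finite group $G$ and a cocycle $\alpha\in Z^2(G,\mathbb C^\times)$ let
$k_\alpha(G)$ be the number of simple modules of the twisted group algebra
$\mathbb C_\alpha G$. Restrictions and inflations of $\alpha$ are denoted by
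the same letter. If $V$ is a finite $G$-module, we put
\[
K_\alpha(G,V)=\sum_{v\in V/G}k_\alpha(G_v),
\]
where $v$ runs over representatives of all orbits, including $\{0\}$, and $G_v$
is the stabilizer of $v$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a finite group of order prime to $p$, let $V$ be a direct sum of
$r\geq1$ irreducible $\FF pG$-modules, and let
$\alpha\in Z^2(G,\mathbb C^\times)$. Then
\[
K_\alpha(G,V)\geq 2^{r-1}\mu(p).
\]
Equality is attained for every $p$ and every $r$.
\end{thm}

Either of the two standard counting conjectures transfers this to blocks. We
write $k_0(B)$ for the number of characters of height zero in $B$.

\begin{thm}\label{thm:block}
Let $B$ be a $p$-block of a finite group $X$ with defect group $D\neq1$.
\begin{enumerate}
\item If the Alperin--McKay conjecture holds for $B$, then
$k_0(B)\geq\mu(p)$. In particular, this is so if $X$ is $p$-solvable.
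\item If Alperin's weight conjecture holds for the $p$-blocks of the groups
$C_X(u)$, $u\in Z(D)$, then $k(B)\geq\mu(p)$.
\end{enumerate}
\end{thm}

The main theorem of the recent preprint \cite{awc} is that the weight
conjecture holds for every block of every finite group. This gives the next
statement, which is the only one in this paper that depends on \cite{awc}.

\begin{cor}\label{cor:hk}
For every prime $p$, the least number of irreducible characters in a $p$-block
of positive defect is $\mu(p)$. In particular, the conjecture of H\'ethelyi and
K\"ulshammer holds.
\end{cor}

The McKay conjecture is now a theorem of M.~Cabanes and B.~Sp\"ath \cite{cs}.
From it we obtain the conjecture of \c{C}{\i}narc{\i} and Keller in a stronger
form.

\begin{cor}\label{cor:ck}
A finite group of order divisible by $p$ has at least $\mu(p)$ irreducible
characters of degree prime to $p$.
\end{cor}

As in \cite{hp}, primitive and imprimitive linear groups are treated
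separately. For primitive groups we balance the number of characters against
the number of orbits, an idea taken from \cite{hk,keller,maroti}, and we use the
classification of finite simple groups. For imprimitive groups it is the
presence of all stabilizers in $K_\alpha(G,V)$ that makes an induction without
any loss possible.

\section{Counting projective characters}\label{sec:proj}
In this section $T$ is a finite group and $\alpha\in Z^2(T,\mathbb C^\times)$.
We denote the standard basis of $\mathbb C_\alpha T$ by $\{u_g\,|\,g\in T\}$,
and the set of its simple modules by $\Irr_\alpha(T)$. I.~Schur showed that
$k_\alpha(T)$ is the number of classes of elements $g$ for which the linear
character $h\mapsto\alpha(g,h)/\alpha(h,g)$ of $C_T(g)$ is trivial.

We use Clifford theory in the following form. Let $N\nor T$, let
$\theta\in\Irr_\alpha(N)$, and let $I$ be the stabilizer of $\theta$ in $T$.
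Induction is a bijection from the members of $\Irr_\alpha(I)$ over $\theta$ to
the members of $\Irr_\alpha(T)$ over $\theta$. Furthermore, there is a cocycle
$\beta$ of $I/N$ such that, for each $N\leq U\leq I$, exactly $k_\beta(U/N)$
members of $\Irr_\alpha(U)$ lie over $\theta$.

For example, if $V$ is a finite $T$-module and $\widehat V=\Irr(V)$, then
Clifford theory for the normal subgroup $\widehat V$ gives
\begin{equation}\label{eq:semi}
K_\alpha(T,V)=k_\alpha(\widehat V\rtimes T).
\end{equation}

\begin{lem}\label{lem:index}
If $U\leq T$ and $V$ is a finite $T$-module, then
\[
k_\alpha(U)\leq|T:U|\,k_\alpha(T)\quad\textrm{and}\quad
K_\alpha(U,V)\leq|T:U|\,K_\alpha(T,V).
\]
\end{lem}
\begin{proof}
Each $\theta\in\Irr_\alpha(U)$ lies under some $\chi\in\Irr_\alpha(T)$, and
$\dim\chi\leq|T:U|\dim\theta$ by Frobenius reciprocity. So at most $|T:U|$
modules lie under a given $\chi$. This proves the first inequality, and the
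second one follows by (\ref{eq:semi}).
\end{proof}

\begin{lem}\label{lem:faithful}
Let $V$ be a finite $T$-module with kernel $N$. Then there are a subgroup
$N\leq I\leq T$ and a cocycle $\beta$ of $I/N$ such that
$K_\alpha(T,V)\geq K_\beta(I/N,V)$.
\end{lem}
\begin{proof}
Choose $\theta\in\Irr_\alpha(N)$ and take $I$ and $\beta$ as above. Then
$K_\beta(I/N,V)$ is the number of $I$-orbits of pairs $(v,\psi)$, where
$\psi\in\Irr_\alpha(I_v)$ lies over $\theta$. Similarly, $K_\alpha(T,V)$ is the
number of $T$-orbits of pairs $(v,\chi)$ with $\chi\in\Irr_\alpha(T_v)$. Send
$(v,\psi)$ to $(v,\psi^{T_v})$. Suppose that $g\in T$ maps the image of
$(v,\psi)$ to the image of $(w,\varphi)$. Both $\theta$ and $\theta^g$ lie
under $\varphi^{T_w}$, so after multiplying $g$ by an element of $T_w$ we may
assume $g\in I$. Then $\psi^g=\varphi$ by the Clifford correspondence. Hence
our map is injective on orbits.
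\end{proof}

Let $c(T)$ denote the minimum of $k_\beta(T)$ over all cocycles $\beta$ of $T$.
Simple groups are named as in \cite{atlas}.

\begin{lem}\label{lem:c}\mbox{}
\begin{enumerate}
\item If a prime $\ell$ divides $|T|$ exactly once, then $c(T)\geq\mu(\ell)$.
For $\ell=3,5,7$ this bound is $3,4,5$, respectively.
\item We have $c(U_4(2))\geq8$, $c(O_8^+(2))\geq16$ and
$c(A_5\times A_5)\geq16$.
\end{enumerate}
\end{lem}
\begin{proof}
In part \textsl{1} the Schur multiplier of $T$ has order prime to $\ell$. So
$k_\beta(T)$ is the number of irreducible characters of a central extension of
$T$ by an $\ell'$-group which lie over a fixed character of that $\ell'$-group.
These form a union of $\ell$-blocks. The squares of their degrees add up to
$|T|$, so some degree is prime to $\ell$. The corresponding block has defect
one, hence it contains at least $\mu(\ell)$ characters.

The groups in part \textsl{2} have $8$, $16$ and $16$ classes of elements of
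odd order, and their Schur multipliers are $2$-groups \cite{atlas}. Thus all
these classes satisfy Schur's condition.
\end{proof}

\begin{lem}\label{lem:central}
Let $Z=\langle z\rangle$ be a central subgroup of $T$. Define
$\omega:T\to\mathbb C^\times$ by $u_g^{-1}u_zu_g=\omega(g)u_z$. Then $\omega$
is a linear character of $T/Z$, and its order $e$ divides $|Z|$. If $T^0\geq Z$
is the kernel of $\omega$ in $T$, then
\[
k_\alpha(T)=\frac{k_\alpha(T^0)}{e}\geq c(T^0/Z)\,\frac{|Z|}{e}.
\]
\end{lem}
\begin{proof}
The algebra $\mathbb C_\alpha Z$ is generated by $u_z$, and $u_z^{|Z|}$ is a
scalar. This gives the claims about $\omega$. It also shows that
$\Irr_\alpha(Z)$ has $|Z|$ members, distinguished by the value of $u_z$. Each
of them has stabilizer $T^0$, so they fall into $|Z|/e$ orbits of length $e$.
Now apply Clifford theory.
\end{proof}

\section{Primitive linear groups}\label{sec:prim}
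An irreducible group $G\leq GL(V)$ is called primitive if it does not permute
the summands of any non-trivial direct decomposition of $V$ over $\FF p$. This
section is devoted to the following special case of Theorem \ref{thm:main}.

\begin{thm}\label{thm:prim}
If $G\leq GL(V)$ is a primitive $p'$-group, then $K_\alpha(G,V)\geq\mu(p)$ for
every $\alpha$.
\end{thm}

For $p\leq7$ this can be read off from the literature. Let a block with a
normal defect group $D\neq1$ contain $k\leq4$ irreducible characters. Then
either $|D|=k$, or $k=4$ and $|D|=5$, by \cite{brandt,knst,mrs}. (The
Alperin--McKay conjecture, which is assumed in \cite{mrs}, holds trivially for
normal defect groups.) By (\ref{eq:semi}), $K_\alpha(G,V)$ counts the
characters in a non-empty union of blocks of $\widehat V\rtimes\widetilde G$,
where the $p'$-group $\widetilde G$ is a central extension of $G$. All these
blocks have defect group $\widehat V$. As $\mu(p)=2,3,4,5$ for $p=2,3,5,7$, the
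theorem holds for these primes.

So let $p\geq11$ for the rest of the section, and write $K=K_\alpha(G,V)$. We
shall use that $\mu(p)\leq(p+3)/2$.

\subsection{The structure of the generalized Fitting subgroup}
\label{sub:structure}
The reduction in this subsection is standard. Let $\FF q$, $q=p^f$, be maximal
among the subfields of $\textrm{End}(V)$ normalized by $G$. Put
\[
m=\dim_{\FF q}V,\qquad G_0=C_G(\FF q),\qquad Z=G\cap\FF q^\times,\qquad
\oG=G_0/Z.
\]
Then $|G:G_0|\leq f$.

Let $N\leq G_0$ be normal in $G$. The $\FF q$-span of $N$ is a semisimple
algebra, and $G$ permutes its primitive central idempotents. By primitivity its
centre is a field, and by maximality this field is $\FF q$. Hence $V$ is a sum
of isomorphic absolutely irreducible $\FF qN$-modules. In particular,
$N\leq Z$ if $N$ is abelian.

It follows that the generalized Fitting subgroup of $G_0$ is a central product
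$ZN_1\cdots N_t$, where the $N_i$ are the components of $G_0$ and the
non-abelian Sylow subgroups of $F(G_0)$. Let $n_i\geq2$ be the degree of the
absolutely irreducible constituent of $V$ as an $N_i$-module. Then
$n=n_1\cdots n_t$ divides $m$. Let $Y_i\leq\Aut(N_i)$ be the group induced by
$N_{G_0}(N_i)$. Since $\oG$ acts faithfully on $ZN_1\cdots N_t$, we have
\begin{equation}\label{eq:order}
|\oG|\leq w\,|Y_1|\cdots|Y_t|,
\end{equation}
where $w\leq t!$ is the number of permutations of the factors which preserve
the degrees $n_i$. If $t=1$, then $\oG\simeq Y_1$.

\medskip
Suppose first that $N_i$ is an $\ell$-group. Then $n_i=\ell^b$ and $\ell$
divides $|Z|$. Commutation makes $W=N_i/Z(N_i)$ a non-degenerate symplectic
space of dimension $2b$ over $\FF\ell$, and $Y_i$ is an extension of $W$ by a
group $H\leq Sp_{2b}(\ell)$. We write $Y_i=\ell^{2b}.H$. If $\ell=2$ and
$4\nmid|Z|$, then $H$ also preserves the quadratic form given by squaring.

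\medskip
Suppose next that $N_i$ is quasisimple with simple quotient $S$. As $p$ does
not divide $|G|$, the constituent of degree $n_i$ lifts to characteristic zero,
and its character is fixed by $Y_i$. We need the following consequences of the
classification, taken from the tables of \cite{atlas,hm} and the degree bounds
of \cite{ls}.
\begin{enumerate}
\item If $n_i\leq8$, then $Y_i$ appears in the table below.
\[
\begin{array}{c|l}
n_i&Y_i\\ \hline
2&A_5\\
3&A_5,\ L_2(7),\ A_6\\
4&A_5,\ S_5,\ L_2(7),\ A_6,\ S_6,\ A_7,\ U_4(2)\\
5&A_5,\ S_5,\ A_6,\ S_6,\ L_2(11),\ U_4(2)\\
6&L_3(4).2,\ U_4(2).2,\ J_2,\ U_4(3),\ U_4(3).2,
  \textrm{ or }|Y_i|\leq2\cdot11^4\\
7&Sp_6(2),\textrm{ or }|Y_i|\leq2\cdot11^5\\
8&O_8^+(2),\ O_8^+(2).2,\textrm{ or }|Y_i|\leq2\cdot11^6
\end{array}
\]
Moreover, $|Z(N_i)|=2$ for $A_5$ in degree $2$ and for $U_4(2)$ in degree $4$,
while $|Z(N_i)|=6$ for $U_4(3)$ in degree $6$.
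\item If $n_i\geq9$, then $|\Aut(S)|\leq11^{n_i-2}$, unless $S=Suz$ and
$n_i=12$, or $S=A_d$ with $10\leq d\leq n_i+1$.
\end{enumerate}
Taking both kinds of factors together, for $n_i=2,3,\ldots,8$ the order of
$Y_i$ is at most
\begin{equation}\label{eq:max}
60,\quad360,\quad25920,\quad25920,\quad6531840,\quad1451520,\quad348364800.
\end{equation}

\begin{lem}\label{lem:order}
We always have $|\oG|\leq p^{n+1}$. If $n\geq9$, or if $n\geq6$ and $t\geq2$,
then $|\oG|\leq2p^{n-2}$.
\end{lem}
\begin{proof}
First we show that $|Y_i|\leq p^{n_i-2}$ whenever $n_i\geq9$. If $N_i$ is an
$\ell$-group, then $|Y_i|\leq n_i^{2b+3}\leq11^{n_i-2}$. If $S=Suz$, then
$p\geq17$ by coprimality, and $|\Aut(S)|<17^{10}$. If $S=A_d$ with $d\geq10$,
then $d<p$ and $5!<p^2$, so $d!\leq p^{d-3}\leq p^{n_i-2}$. The other simple
groups are covered by fact \textsl{2} above.

Together with (\ref{eq:max}), this gives $|Y_i|\leq p^{\sigma(n_i)}$, where
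$\sigma(2)=2$, $\sigma(3)=3$ and $\sigma(x)=x+1$ for $x\geq4$. It also proves
the lemma for $t\leq1$.

Let $t\geq2$. For $n=4,6,8$ we get from (\ref{eq:order}) and (\ref{eq:max})
that $|\oG|$ is at most $7200$, $21600$ and $1555200$, respectively, which is
enough. For $n\geq9$ it suffices to show that
\[
\sigma(n_1)+\ldots+\sigma(n_t)+\log_{11}w\leq n-2.
\]
For the degrees $(2,x)$ with $x\geq5$ this reads $x+3\leq2x-2$. For $(3,3)$,
$(2,2,3)$ and $(2,2,2,2)$ it holds even with $t!$ in place of $w$. Every
remaining tuple arises from one of these three by increasing entries and
appending entries equal to $2$. Each such step increases the right-hand side
more than the left-hand side.
\end{proof}

\subsection{The proof in case $q>p$}
Let $f\geq2$. Assume first that $m\geq3$. We have $|\oG|\leq360$ for $m=3$,
$|\oG|\leq25920$ for $m=4$, and $|\oG|\leq p^{m+1}$ in general. So
$|\oG|\leq p^{2m-3}/2$, and the number of orbits of $G$ is at least
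\[
\frac{q^m-1}{f(q-1)|\oG|}\geq\frac{p^{f(m-1)}}{f|\oG|}
\geq\frac{p^{2m-2}}{2|\oG|}\geq p\geq\mu(p).
\]

Now let $m\leq2$. Then $\oG$ is $A_5$ or a subgroup of $S_4$. Apply Lemma
\ref{lem:central} to $Z\leq G_0$. As $e$ is the order of a linear character of
$\oG$, we have $e|\oG|\leq96$, and $e|\oG|=1$ if $m=1$. Using Lemma
\ref{lem:index} we get
\[
K\geq\frac{|Z|}{fe}+\frac{q^m-1}{f|Z||\oG|}
\geq2\sqrt{\frac{q^m-1}{f^2e|\oG|}}\geq\sqrt{\frac{p^{2m}-1}{e|\oG|}}
\geq\sqrt{p^2-1}\geq\mu(p).
\]

\subsection{The proof in case $q=p$}
Now $G=G_0$, and $Z$ is a central subgroup of order dividing $p-1$. Let $e$ and
$G^0$ be as in Lemma \ref{lem:central}, and put
\[
a=\frac{|Z|}e,\qquad c=c(G^0/Z),\qquad\pi_n(p)=\frac{p^n-1}{p-1},\qquad
\rho=\frac{\pi_n(p)}{e|\oG|}.
\]
The zero vector contributes at least $ca$ to $K$, and there are at least
$(p^n-1)/|G|$ further orbits. Hence
\begin{equation}\label{eq:basic}
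K\geq ca+\rho\,\frac{p-1}a\geq2\sqrt{c\rho(p-1)}.
\end{equation}
We need the following values.
\[
\begin{array}{c|cccccccccc}
p&11&13&17&19&23&29&31&37&41&43\\ \hline
\mu(p)&7&7&8&9&13&11&11&12&13&13
\end{array}
\]

\begin{lem}\label{lem:crit}
Each of the following conditions implies $K\geq\mu(p)$.
\begin{enumerate}
\item[\textup{(A)}] $e|\oG|\leq\pi_n(p)$.
\item[\textup{(B)}] $n\geq2$ and $|\oG|\leq2p^{n-2}$.
\item[\textup{(C)}] $c\rho\geq1$, $p\leq43$ and $p\neq23$.
\item[\textup{(D)}] $ca\geq\mu(p)-1$.
\item[\textup{(E)}] $n\geq3$, $c\geq4$ and $e|\oG|\leq4\pi_n(11)$.
\item[\textup{(F)}] $ca\geq12$ and $e|\oG|\leq47^{n-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Under (A) we have $K\geq a+(p-1)/a$, and $a$ divides $p-1$. Under (B) there are
at least $\pi_n(p)/|\oG|\geq(p+1)/2$ non-zero orbits. For the primes in (C) the
table shows that $\mu(p)=\lceil2\sqrt{p-1}\,\rceil$, so (\ref{eq:basic})
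applies. Condition (D) suffices because $K\geq ca+1$. Condition (E) implies (C)
for $p\leq19$, and it implies (A) for $p\geq23$, as $\pi_n(23)\geq4\pi_n(11)$.
Finally, (F) implies (D) for $p\leq43$ and (A) for $p\geq47$.
\end{proof}

For $n=1$ condition (A) holds. In the cases listed in the second statement of
Lemma \ref{lem:order} condition (B) holds. So we may assume that $2\leq n\leq8$,
and that $t=1$ unless $n=4$.

Below, $e$ is bounded using that it is the order of a linear character of
$\oG$. Unless another reason is given, the bounds on $c$ come from Lemma
\ref{lem:c}, combined with Lemma \ref{lem:index} for extensions of degree two.

One more observation is needed when $t=1$ and $\oG=\ell^{2b}.H$. The preimage
of a non-zero $H$-invariant totally isotropic subspace of $W$ would be a
non-central abelian normal subgroup of $G$. So there is no such subspace. In
particular, $H$ fixes no non-zero vector, $W$ is a completely reducible
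$H$-module, and $O_\ell(H)=1$. Hence $W=[W,H]\leq\oG'$, and $e$ divides the
exponent of $H/H'$.

\subsubsection{Case $n=2$}
Here $\oG$ is $A_5$, $S_4$ or $A_4$, and $\pi_2(p)=p+1$.

Let $\oG=A_5$. Then $e=1$, $c\geq4$ and $a\geq2$. So (D) holds for $p\leq19$,
and (A) holds for $p\geq59$. Since $5$ divides $|GL(2,p)|$, the only other
possibilities are $p=29,31,41$. For these (C) holds.

In the other two cases $F(G)=ZQ$ for a normal quaternion subgroup $Q$ of order
$8$, with $Z\cap Q=\{\pm1\}$. The Schur multiplier of $Q$ is trivial. So
$\Irr_\alpha(Q)$ has five members, and exactly one of them is two dimensional.
This module is $G$-invariant, and $u_{-1}$ acts on it as a scalar. Therefore
$u_{-1}$ commutes with every $u_g$. This means that $e$ divides $|Z|/2$, that
is, $a$ is even.

Assume that $G^0/Z$ is $A_4$ or $S_4$. Then $c\geq3$, $e\leq2$ and
$e|\oG|\leq48$. So (D) holds for $p\leq13$, (A) holds for $p\geq47$, and (C)
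holds for the primes in between, except for $p=23$. For $p=23$ we have $e=1$,
because $a$ is even and $ae$ divides $22$. Then (A) holds.

It remains that $\oG=A_4$, $e=3$ and $G^0=ZQ$. Now $3$ divides $p-1$, so by (A)
we may assume $p\in\{13,19,31\}$. Since $u_z$ is central in
$\mathbb C_\alpha G^0$, each member of $\Irr_\alpha(Q)$ has $|Z|/2$ extensions
to $G^0$. Hence $k_\alpha(G)=5a/2$ by Lemma \ref{lem:central}. Thus
(\ref{eq:basic}) holds with $5/2$ in place of $c$, and
$K\geq2\sqrt{5(p^2-1)/72}$. For the three primes this gives $K\geq7$, $10$ and
$17$, respectively.

\subsubsection{Case $n=3$}
If $\oG$ is $A_5$, $L_2(7)$ or $A_6$, then $e=1$, $c\geq4$ and
$|\oG|\leq360<4\cdot133$. So (E) holds.

Let $\oG=3^2.H$. Then $3$ divides $p-1$, so $\pi_3(p)\geq183$. The group $H$ is
an irreducible subgroup of $SL(2,3)$, so it is $C_4$, $Q_8$ or $SL(2,3)$. In
the first two cases $e|\oG|\leq144$, and (A) holds.

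In the last case $e|\oG|\leq648$, so by (A) we may assume $p\in\{13,19\}$. Here
$G^0/Z=W.H^0$, where $H^0$ is $Q_8$ or $SL(2,3)$. Let $\beta$ be any cocycle of
this group. The set $\Irr_\beta(W)$ either is a single point or is permuted
regularly by $\Irr(W)$. As $Q_8$ is a $2$-group which fixes no non-trivial
character of $W$, it fixes exactly one member of this set. This member is then
$H^0$-invariant. Both choices of $H^0$ have trivial multiplier and at least
five classes, so $c\geq5$. Now (C) holds.

\subsubsection{Case $n=4$}
We have $\pi_4(11)=1464$, $\pi_4(13)=2380$ and $\pi_4(29)=25260$. The bound in
(E) is $5856$, and the bound in (F) is $103823$.

Suppose that $t=1$ and $N_1$ is quasisimple. If $\oG=U_4(2)$, then $e=1$,
$a\geq2$ and $c\geq8$, so (F) holds. Otherwise $c\geq4$ and $e|\oG|\leq2520$, so
(E) holds.

Suppose that $t=2$. If one of the factors is a $2$-group, then
$\oG=Y\times A_5$ with $Y\leq S_4$. So $c\geq4$ and $e|\oG|\leq4\cdot1440$, and
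(E) holds. Otherwise $\oG$ contains $A_5\times A_5$ with index at most two, so
$e|\oG|\leq14400$. If $e=2$, then $c\geq16$. If $e=1$, then $c\geq8$ and
$a\geq2$. In both cases (F) holds.

Finally, let $\oG=2^4.H$, where $H\leq Sp_4(2)\simeq S_6$ and $O_2(H)=1$. There
are four possibilities.
\begin{enumerate}
\item[]Case 1: $H$ is $A_5$, $S_5$ or $A_6$.\par
Then $c\geq4$ and $e|\oG|\leq5760$, so (E) holds.
\item[]Case 2: $H=S_6$.\par
This group preserves no quadratic form, so $4$ divides $|Z|$ and $p-1$. As
$e\leq2$, we get $ca\geq8$ and $e|\oG|\leq23040$. So (D) holds for $p=13,17$,
and (A) holds for $p\geq29$.
\item[]Case 3: $H$ is solvable of order divisible by $5$.\par
Then $H\leq C_5\rtimes C_4$ and $e|H|\leq80$, so (A) holds.
\item[]Case 4: $|H|$ is not divisible by $5$.\par
Then $H$ is solvable and $O_3(H)\neq1$, so $H\leq S_3\wr C_2$. We have
$e\leq2$ if $|H|=72$, $e\leq4$ if $|H|=36$, and $e\leq6$ in any case. Thus
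$e|\oG|\leq16\cdot144=2304$, and (A) holds for $p\geq13$. Let $p=11$. Then
$e\leq2$, so (A) holds unless $e=2$ and $|H|=72$. In that case $a\in\{1,5\}$
and $\rho=1464/2304>0.6$. Now (\ref{eq:basic}) gives $K>6$ for both values of
$a$, as required.
\end{enumerate}

\subsubsection{Case $5\leq n\leq8$}
Let $n=5$, so that $\pi_5(p)\geq16105$. If $\oG=5^2.H$, then either $H=SL(2,5)$
and $e=1$, or $|H|\leq24$ and $e\leq10$. So (A) holds. If $N_1$ is quasisimple,
then $c\geq4$ and $e|\oG|\leq25920$, so (E) holds.

Let $n=6$, so that $\pi_6(p)\geq177156$. By (B) we only have to consider the
groups named in the table. For $L_3(4).2$ and $U_4(2).2$ we have
$e|\oG|\leq103680$, so (A) holds. For $J_2$ we have $c\geq5$ and
$e|\oG|=604800$, so (E) holds. For $U_4(3)$ and $U_4(3).2$ we have $c\geq5$,
$e\leq2$ and $a\geq3$, so (F) holds.

Let $n=7$. As $|7^2.SL(2,7)|=16464$, condition (B) holds unless $\oG=Sp_6(2)$.
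In this case $e|\oG|=1451520<11^6$, so (A) holds.

Let $n=8$. A proper subgroup of $Sp_6(2)$ has order at most $51840$, and
$64\cdot51840<2\cdot11^6$. So (B) holds unless $\oG$ is $2^6.Sp_6(2)$,
$O_8^+(2)$ or $O_8^+(2).2$. In the first case $e=1$, $c\geq5$ and $4$ divides
$|Z|$, so (F) holds. In the other two cases $c\geq8$ and
$e|\oG|\leq696729600<23^7$. So (D) holds for $p\leq19$, and (A) holds for
$p\geq23$.

This completes the proof of Theorem \ref{thm:prim}.

\section{Imprimitive linear groups}\label{sec:imprim}
We begin with a formula for direct sums.

\begin{lem}\label{lem:sum}
Let $V=W\oplus U$, where $W$ and $U$ are $G$-invariant. Then
\[
K_\alpha(G,V)=\sum_{u\in U/G}K_\alpha(G_u,W).
\]
\end{lem}
\begin{proof}
The vectors $w+u$ with $u\in U/G$ and $w\in W/G_u$ represent the orbits of $G$
on $V$, and the stabilizer of $w+u$ is $(G_u)_w$.
\end{proof}

Suppose that $G$ permutes $t$ summands of $V$ transitively. By Lemma
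\ref{lem:index}, passing to the stabilizer of one summand costs a factor of at
most $t$. Lemma \ref{lem:sum} gives this factor back, because the stabilizer
has at least $t$ orbits on the sum of the other summands. So we need no
information on the permutation group involved.

\begin{proof}[Proof of the inequality in Theorem \ref{thm:main}]
We use induction on $|G||V|$. Note that every non-zero module in the argument
is completely reducible by Maschke's theorem.

If $r\geq2$, write $V=W\oplus U$ with $W$ irreducible. Then $U$ is a sum of
$r-1$ irreducible modules, and the set of summands in which a vector has a
non-zero component is constant on each orbit. So $G$ has at least $2^{r-1}$
orbits on $U$. By induction each term in Lemma \ref{lem:sum} is at least
$\mu(p)$, and we are done.

Let $V$ be irreducible. If the action is not faithful, then Lemma
\ref{lem:faithful} and induction give the result. If it is faithful and
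primitive, then Theorem \ref{thm:prim} applies. So we may assume that
$V=V_1\oplus\ldots\oplus V_t$ with $t\geq2$, and that $G$ permutes the summands
transitively. Let $G_1$ be the stabilizer of $V_1$, and put
$U=V_2\oplus\ldots\oplus V_t$. The number of non-zero components of a vector of
$U$ is $G_1$-invariant, and it takes each of the values $0,1,\ldots,t-1$. Hence
$G_1$ has at least $t$ orbits on $U$. By Lemmas \ref{lem:index} and
\ref{lem:sum} and by induction,
\[
t\,K_\alpha(G,V)\geq K_\alpha(G_1,V)
=\sum_{u\in U/G_1}K_\alpha\big((G_1)_u,V_1\big)\geq t\,\mu(p).\qedhere
\]
\end{proof}

The next construction proves the last sentence of Theorem \ref{thm:main}.

\begin{thm}\label{thm:sharp}
Let $p-1=ab$ and $r\geq1$. There are a group $G$ of diagonal matrices on
$V=\FF p^r$ and a cocycle $\alpha$ such that $K_\alpha(G,V)=2^{r-1}(a+b)$.
\end{thm}
\begin{proof}
Identify the full diagonal group with $A=(\mathbb Z/(p-1))^r$, and let
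$\zeta\in\mathbb C$ be a primitive $(p-1)$-th root of unity. Put
\[
G=\Big\{x\in A\;\Big|\;\sum_i x_i\equiv0\pmod a\Big\},\qquad
\alpha(x,y)=\zeta^{\sum_{i<j}x_iy_j}.
\]
For $T\leq A$, the number $k_\alpha(T)$ is the order of the radical of the
alternating form $\sum_{i<j}(x_iy_j-x_jy_i)$ on $T$.

For $J\subseteq\{1,\ldots,r\}$ let $A_J$ consist of the elements of $A$
supported on $J$, and let $G_J=G\cap A_J$. Consider the vectors of $V$ whose
zero coordinates are exactly those in $J$. If $J$ is empty, they form $a$
regular orbits. Otherwise they form a single orbit with stabilizer $G_J$.

Let $|J|>0$ be even. Then the form has determinant $1$ on $A_J$. As $A_J/G_J$
is cyclic of order $a$, so is the orthogonal complement $G_J^\perp$ of $G_J$ in
$A_J$. A cyclic group is isotropic, so $G_J^\perp\leq G_J^{\perp\perp}=G_J$.
Hence $k_\alpha(G_J)=a$.

Let $|J|$ be odd. Then the radical $R$ of $A_J$ is generated by
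$(1,-1,\ldots,-1,1)$. This element has coordinate sum $1$, so $A_J=G_J+R$.
Hence the radical of $G_J$ is $G_J\cap R$, and $k_\alpha(G_J)=b$.

Thus half of the sets $J$ contribute $a$, and the other half contribute $b$.
\end{proof}

\noindent\textbf{Remark}

\medskip\noindent
There is a constant $\varepsilon>0$ such that every group of order divisible by
$p^2$ has at least $\varepsilon p$ conjugacy classes \cite{hk2,ms}. Theorem
\ref{thm:sharp} shows that this has no analogue for blocks. Let $\widetilde G$
be a central extension by a $p'$-group which realizes $\alpha$. As $G$ acts
faithfully, the characters counted in (\ref{eq:semi}) form a single block of
$\widehat V\rtimes\widetilde G$. This block has defect $r$ and only
$2^{r-1}(a+b)$ characters. For fixed $r$, the ratio of this number to $p$ can
be arbitrarily small by Dirichlet's theorem.

\section{Blocks of finite groups}\label{sec:blocks}
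The block theory used here can be found in \cite{navarro}. Let $B$ be a
$p$-block of $X$ with defect group $D\neq1$. Choose a block $b_D$ of $DC_X(D)$
which induces $B$, and let $\theta$ be its canonical character. So $\theta$ is
a character of defect zero of $DC_X(D)/D$. Let $T$ be the stabilizer of
$\theta$ in $N_X(D)$. The inertial quotient $E=T/DC_X(D)$ is a $p'$-group, and
it acts on both $D/\Phi(D)$ and $Z(D)$.

\begin{proof}[Proof of Theorem \ref{thm:block}]
The Alperin--McKay conjecture for $B$ states that $k_0(B)=k_0(B')$, where $B'$
is the Brauer correspondent of $B$ in $N_X(D)$. For $p$-solvable groups it was
proved in \cite{dade,ow}. By a theorem of K\"ulshammer \cite{kul}, $B'$ is
Morita equivalent, over a suitable $p$-adic ring, to a twisted group algebra of
$D\rtimes E$ whose cocycle $\gamma$ is inflated from $E$. Such an equivalence
preserves heights. The members of $\Irr_\gamma((D/\Phi(D))\rtimes E)$ have
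degrees dividing $|E|$, so they have height zero. By (\ref{eq:semi}) and
Theorem \ref{thm:main},
\[
k_0(B)=k_0(B')\geq K_\gamma\big(E,\Irr(D/\Phi(D))\big)\geq\mu(p).
\]
This proves part \textsl{1}.

For part \textsl{2} let $V=\{u\in Z(D)\,|\,u^p=1\}$, which is a non-zero
$\FF pE$-module. Let $\beta$ be the cocycle of $E$ attached to $\theta$ by
Clifford theory. For $u\in V$ let $b_u$ be the block of $C_X(u)$ induced by
$b_D$. By Brauer's formula, $k(B)$ is the sum of the numbers $l(b)$ of
irreducible Brauer characters, taken over the conjugacy classes of
$B$-subsections $(x,b)$. The subsections $(u,b_u)$ and $(u',b_{u'})$ are
conjugate in $X$ only if $u$ and $u'$ are conjugate under $E$, since $T$
controls fusion in $Z(D)$. Therefore
\[
k(B)\geq\sum_{u\in V/E}l(b_u).
\]

Fix $u\in V$, and put $M=N_X(D)\cap C_X(u)$. The stabilizer of $\theta$ in $M$
is $C_T(u)$, and $C_T(u)/DC_X(D)=E_u$. So exactly $k_\beta(E_u)$ irreducible
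characters of $M/D$ lie over $\theta$. As $E_u$ is a $p'$-group, all of them
have defect zero. As characters of $M$ they belong to the unique block covering
$b_D$, and this block induces $b_u$. So they give $k_\beta(E_u)$ pairwise
non-conjugate $b_u$-weights. The weight conjecture \cite{alperin} states that
$l(b_u)$ is the number of conjugacy classes of $b_u$-weights. Hence
$l(b_u)\geq k_\beta(E_u)$, and Theorem \ref{thm:main} gives
\[
k(B)\geq K_\beta(E,V)\geq\mu(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hk}]
By \cite{awc}, the hypothesis in part \textsl{2} of Theorem \ref{thm:block} is
always satisfied. The bound is attained by the unique $p$-block of
$C_p\rtimes C_a$ for a suitable divisor $a$ of $p-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ck}]
Let $P\neq1$ be a Sylow $p$-subgroup of the group $X$, and let $N=N_X(P)$. By
\cite{cs}, the groups $X$ and $N$ have the same number of irreducible
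characters of $p'$-degree. By the Schur--Zassenhaus theorem
$N/\Phi(P)\simeq(P/\Phi(P))\rtimes(N/P)$, and every irreducible character of
this group has $p'$-degree. By (\ref{eq:semi}) and Theorem \ref{thm:main},
applied with the trivial cocycle, there are at least $\mu(p)$ of them.
\end{proof}

\end{document}
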